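\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\drm{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\begin{center}
{\LARGE\bf Acoustic phase lenses beyond the slow-motion and harmonic
approximations: Quantization rules for all bound states}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We quantize the spherical interface between two superfluid domains using its
exact equation of motion, at arbitrary velocities and for a wide class of shell
matter. The Hamiltonian is nonlocal and grows exponentially with the momentum.
For lenses of both the wormhole and the black hole type we prove a quantization
rule which locates every level and gives its number. The error is uniformly
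small over the whole spectrum as $\hbar\to0$. At any fixed $\hbar$ it is
$O(n^{-1}\ln^2n)$ level spacings. For ordinary lenses the offset in the rule
passes from $1/2$ through $2/3$ to $3/4$ across the threshold of collapse, which
corrects the previously proposed spectrum. As a special case we locate the
individual high eigenvalues of the difference operators $2\cosh P+V$ with smooth
potentials of power growth, at least quadratic.
\end{abstract}

PACS number(s): 04.40.Nr, 03.65.Sq, 43.35.+d, 67.57.De

\bigskip

Sound in an irrotational barotropic fluid propagates like a massless field in a
curved space-time \cite{unr}, and superfluid helium offers many realizations of
this analogy \cite{vol}. Zloshchastiev \cite{zlo} considered two motionless
phases with the acoustic metrics
$\drm s_\pm^2=-c_\pm^2\drm t^2+\drm r^2+r^2\drm\Omega^2$ and joined them across a
spherical shell by the junction conditions of \cite{isr}. The radius $R(\tau)$ of
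such an acoustic lens obeys
\be
F(\dot R)=4\pi\zeta\sigma R,\qquad
F(\dot R)=\sqrt{1+\dot R^2/c_1^2}+s\sqrt{1+\dot R^2/c_2^2}.      \label{eom}
\ee
Here $\tau$ is the proper time, $\sigma$ is the surface density, $\zeta$ is the
coupling constant of the shell, and $c_1\le c_2$ are the speeds $c_\pm$ in
increasing order. The sign $s=+1$ describes anomalous lenses (AL), which are
acoustic wormholes. The sign $s=-1$, with $c_1<c_2$, describes ordinary lenses
(OL). By expanding the left side to second order in $\dot R$, and the right side
to second order about an equilibrium radius $R_0>0$, he obtained the levels
\be
E_n=\hbar\omega\left(n+\tfrac12\right)\quad\mbox{(AL)},\qquad
E_n=\hbar\omega\left(2n+\tfrac32\right)\quad\mbox{(OL)},          \label{old}
\ee
which we measure from the bottom of the well.

Later papers on acoustic shells dealt with classical stability \cite{ac}. In
general relativity, proper-time quantization of a shell is known to give a
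kinetic term $\cosh P$, and hence a difference equation \cite{shell,haj}. The
operators $2\cosh P+V$, which correspond here to AL with $c_1=c_2$, have since
been studied for their own sake. For polynomial $V$ there are exact quantization
conditions in terms of gauge theory functions \cite{gm,fgp}. For more general $V$
the rigorous high-energy results known to us give the leading term of the
counting function \cite{lst,qiu}. The standard semiclassical theory
\cite{hr,cdv} locates individual levels, but in a bounded range of energies and
for symbols of tempered growth. Numbering the levels is a separate difficulty,
because the oscillation theorem fails for these operators and levels can be
degenerate \cite{gm,fgp}.

Our aim is to remove both approximations behind (\ref{old}), for arbitrary sound
speeds and for both topologies. The results are the rules (\ref{AL}) and
(\ref{OL}), which hold from the ground state to infinite energy. We construct
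approximate eigenfunctions, first at high and then at bounded energies. We then
prove a two-sided trace inequality which is accurate enough to detect one missing
level. As in \cite{zlo}, equation (\ref{eom}) is taken as the definition of the
model.

Let us start with the classical theory. Write
$4\pi\zeta\sigma R=\varepsilon-U(R)$, where $U(R_0)=U'(R_0)=0$ and
$U''(R_0)=k^2>0$. The function $U$ specifies the matter, and $\varepsilon$ is the
quantity to be quantized. In \cite{zlo} the energy is $\lambda\varepsilon$, where
\[
\lambda=\frac1{\zeta\mu k},\qquad \mu=c_1^{-2}+sc_2^{-2},\qquad
m=\lambda\mu,\qquad \omega=\frac k{\sqrt\mu}.
\]
We keep this definition and subtract the constant $\lambda F(0)$. With
$V=\lambda U$, equation (\ref{eom}) becomes $E=\lambda[F(\dot R)-F(0)]+V(R)$. If
this energy is to generate the evolution in $\tau$, then
$\dot R\,\drm P=\lambda\,\drm F$ at fixed $R$. This determines the momentum up to
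a function of $R$, which affects only the phase of the wave function. Thus
\be
\begin{gathered}
H=T(P)+V(R),\qquad T=\lambda[F(\dot R)-F(0)],\\
P=\frac\lambda{c_1}\arsinh\frac{\dot R}{c_1}
  +\frac{s\lambda}{c_2}\arsinh\frac{\dot R}{c_2}.
\end{gathered}                                                   \label{ham}
\ee
Since $c^{-1}(c^2+\dot R^2)^{-1/2}$ decreases with $c$, we have
$\drm P/\drm\dot R>0$ for both signs. So $T$ is even, analytic and strictly
convex, with $T'=\dot R$ and $T''(0)=1/m$. For large positive velocities
\[
P=\ell\ln\frac{2\dot R}{c_*}+O(\dot R^{-2}),\qquad
\ell=\frac\lambda{c_1}+\frac{s\lambda}{c_2},\qquad
\ln c_*=\frac{c_2\ln c_1+sc_1\ln c_2}{c_2+sc_1},
\]
and the remainder is analytic in $\dot R^{-2}$. Therefore $e^{-P/\ell}T'(P)$ is a
convergent series in $e^{-2P/\ell}$ for large $P$, and
\be
|T^{(j)}|\le C_j(1+T),\qquad
T'\asymp T\asymp e^{P/\ell}\quad(P\ge1).                         \label{T}
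\ee
Here and below the units are fixed, $\hbar$ is treated as a parameter, and
$f\asymp g$ means that $f/g$ lies between two positive constants.

As for the matter, we assume that $V$ is smooth, that $R_0$ is its only critical
point, and that for some $\gamma\ge2$ and all large $|R|$
\be
RV'(R)\ge c|R|^\gamma,\qquad
|V^{(j)}(R)|\le C_j|R|^{\gamma-j}\quad(j\ge0),                   \label{V}
\ee
with $c>0$. The parabola $V=\frac12m\omega^2(R-R_0)^2$ of \cite{zlo} is the
simplest example. Following that paper, we let $R$ run over the whole line for AL
and over $[0,\infty)$ for OL.

We now quantize, putting $P=-i\hbar\,\drm/\drm R$ and defining $H$ as a sum of
quadratic forms. By (\ref{T}), a state of finite kinetic energy is analytic in a
strip, so it cannot vanish on a half-line. For OL we therefore impose $\Psi(0)=0$
by reflection (compare \cite{haj}). That is, we write $T(P)=G(P^2)$ and take
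$P^2$ with the Dirichlet condition. Equivalently, we restrict $T(P)+V(|R|)$ to
odd functions. In both cases the spectrum is discrete, since
$\Tr e^{-\beta H}$ will be seen to be finite. We denote the levels, counted with
multiplicity, by $E_0\le E_1\le\dots$, and introduce the action
\be
I(E)=\frac1{2\pi\hbar}\,\mathrm{Area}\{(R,P):\ T(P)+V(R)\le E\},  \label{I}
\ee
where only $R\ge0$ is included for OL. The period of the classical motion is
$2\pi\hbar I'$, so $I'\asymp1/\hbar$ at bounded energies. We shall repeatedly use
the bound $\dist(E,\spec H)\le\|(H-E)\Psi\|/\|\Psi\|$. Remainders in equations
for wave functions are understood in the $L^2$ norm.

Consider high energies first. For OL we work on the whole line with the
potential $V(|R|)$. Put
\[
L=E^{1/\gamma},\quad \Lambda=\ln E,\quad x=\frac RL,\quad h=\frac\hbar L,\quad
t(p)=\frac{T(p)}E,\quad v(x)=\frac{V(Lx)}E,
\]
so that $H/E=t(P)+v(x)$ with $P=-ih\,\drm/\drm x$. We take $E$ large and $h$
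small, and the constants below depend on neither. By (\ref{T}), every derivative
of $t$ is bounded on $\{t\le3\}$, an interval of length $\asymp\Lambda$, and
$|t'|\asymp1$ where $\frac15\le t\le3$. By (\ref{V}), every derivative of $v$ is
bounded, and $|v'|\asymp1$, where $\frac15\le v\le3$. Since $\gamma\ge2$, the
functions $v'$ and $v''$ are bounded on all of $\{v\le3\}$, an interval of length
$\asymp1$. For OL this is meant away from $x=0$, where $v'$ has a jump of size
$\kappa=O(L^{1-\gamma})$. For AL we set $\kappa=0$.

We need a uniform version of the WKB expansion. Let $f$ be smooth and compactly
supported, with $\int|f^{(j)}|\le C_j$ for $j\ge1$. Let $A$ be continuous and
supported in an interval of length $O(\Lambda)$, and let $S$ be real and $C^1$.
Suppose that $A,A',A'',S'',S'''$ are bounded away from $x=0$, where $A'$ and
$S''$ may jump by $O(\kappa)$. Then
\be
f(P)\big(Ae^{iS/h}\big)=e^{iS/h}\Big[f(S')A-ihf'(S')A'
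-\frac{ih}2f''(S')S''A\Big]+O(\epsilon),                         \label{wkb}
\ee
where $\epsilon=h^2\Lambda^{1/2}+\kappa h^{3/2}$. To prove this, write
$f(p)=\int K(\xi)e^{ip\xi}\drm\xi$. Then
$f(P)\psi(x)=\int K(\xi)\psi(x+h\xi)\drm\xi$, and $|K(\xi)|\le C_j|\xi|^{-j}$ for
$j\ge1$. Taylor's formula gives
\[
A(x+h\xi)\,e^{i[S(x+h\xi)-S(x)]/h}
=e^{iS'\xi}\Big[A+h\xi A'+\frac{ih}2\xi^2S''A+r_1+r_2\Big].
\]
The term $r_1=O(h^2(\xi^2+\xi^4))$ vanishes unless $x$ or $x+h\xi$ lies in the
support of $A$. The term $r_2=O(\kappa h(|\xi|+\xi^2))$ comes from the jumps and
vanishes unless $|x|\le h|\xi|$. Taking their norms in $x$ and integrating
against $|K(\xi)|$, we obtain (\ref{wkb}).

Now we apply Maslov's construction \cite{mf} to the orbit $t(p)+v(x)=1$. Cover it
by four arcs: the top and the bottom, where $v\le\frac23$, and the two sides,
where $v\ge\frac13$. The first two are graphs $p(x)$ and the other two are graphs
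$x(p)$. For a function $a$ on the $j$th arc let $\psi_j[a]$ be the state
\[
a\,|t'|^{-1/2}\exp\Big(\frac ih\int p\,\drm x\Big)\qquad\mbox{or}\qquad
a\,|v'|^{-1/2}\exp\Big(-\frac ih\int x\,\drm p\Big),
\]
written in the $x$ or the $p$ representation respectively. Choose a partition of
unity $\sum a_j=1$ subordinate to the arcs, with each $a_j$ a fixed smooth
function of $v$. By the bounds on $t$ and $v$, the four states $\psi_j[a_j]$
satisfy the hypotheses of (\ref{wkb}) in their own representations.

To apply (\ref{wkb}) we must truncate $t$ and $v$. Let $\chi(p)$ be a fixed
smooth function of $t(p)$, equal to 1 for $t\le2$ and to 0 for $t\ge3$. The
derivatives of $\chi$ and $t\chi$ are $O(t+1/E)$ on $\{t\le3\}$, so their
integrals are bounded and both are admissible as $f$. For a side arc let
$\vartheta_j(x)$ be a cutoff on that side, equal to 1 where $\frac14\le v\le2$
and supported where $\frac15\le v\le3$. Then $\vartheta_j$ and $v\vartheta_j$ are
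admissible in the $p$ representation. For the top and the bottom put
$\vartheta_j=1$. For $\varphi_j=\vartheta_j\psi_j[a_j]$, formula (\ref{wkb}) gives
\be
\begin{gathered}
\varphi_j=\psi_j[a_j]+O(\epsilon),\qquad
\chi(P)\varphi_j=\varphi_j+O(\epsilon),\\
[(t\chi)(P)+v-1]\varphi_j=-ih\,\psi_j[\dot a_j]+O(\epsilon),
\end{gathered}                                                   \label{arcs}
\ee
where the dot denotes the derivative along the flow $\dot x=t'$, $\dot p=-v'$.

The functions $\dot a_j$ are supported on the overlaps of the arcs. These have
bounded length, all the data are uniformly smooth on them, and
$|\drm p/\drm x|\asymp1$. The stationary phase formula therefore shows that the
two states attached to a function on an overlap differ by $O(h)$, provided that a
factor $e^{-i\pi/4}$ is inserted at each passage along the flow. The four
constant phases can be matched when
\be
\frac1h\oint p\,\drm x-\pi=2\pi N,\qquad N\in\mathbb Z.           \label{match}
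\ee
In that case $\sum\dot a_j=0$ implies $\sum\psi_j[\dot a_j]=O(h)$.

Set $\Psi=\chi(P)\sum\varphi_j$. The sum has bounded support, and the kernel of
$\chi(P)$ is $O(h^{j-1}|x-x'|^{-j})$ for every $j\ge1$. Hence $\Psi$ belongs to
the domains of $T$ and $V$, and $v\Psi=v\sum\varphi_j+O(\epsilon)$. By
(\ref{arcs}), $(H/E-1)\Psi=O(\epsilon)$. The two side pieces have disjoint
supports and norms $\asymp\Lambda^{1/2}$, while the other two have norms $O(1)$.
Thus $\|\Psi\|\asymp\Lambda^{1/2}$.

For AL, condition (\ref{match}) reads $I(E)=N+\frac12$. For OL it reads
$2I(E)=N+\frac12$. In the latter case the orbit is symmetric and half a turn
produces the factor $e^{i\pi N}$. So $\Psi$ has parity $(-1)^N$, and we must take
$N=2n+1$. Putting $\alpha_\infty=\frac12$ for AL and $\alpha_\infty=\frac34$ for
OL, we have proved that
\be
I(E)=n+\alpha_\infty\quad\Longrightarrow\quad
\dist(E,\spec H)\le CE\,(h^2+\kappa h^{3/2}).                    \label{high}
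\ee

The same partition of unity expresses the period of the orbit as $L/E$ times a
sum of integrals $\int a_j\drm x/|t'|\asymp1$ and
$\int a_j\drm p/|v'|\asymp\Lambda$. The integrands have bounded derivatives with
respect to the value of $t+v$. Therefore
\be
I'(E)\asymp\frac\Lambda{hE},\qquad |I''(E)|\le C\,\frac{I'(E)}E.  \label{per}
\ee

Next let $E$ range over a fixed bounded interval $0<E\le\bar E$, and let $\hbar$
be small. We reduce the problem to an ordinary differential equation. Extend $G$
smoothly to negative arguments so that $G'>0$ and $G$ is linear near $-\infty$,
and put $Q_E(R)=G^{-1}(E-V(R))$. Suppose that $P^2-Q_E$, with the Dirichlet
condition for OL, has an eigenvalue $\eta=O(\hbar^2)$. We claim that then
\be
\dist(E,\spec H)=O(\hbar^\nu),\qquad
\nu=2\ \ \mbox{(AL)},\qquad \nu=\tfrac32\ \ \mbox{(OL)}.          \label{red}
\ee

Let $u$ be the real normalized eigenfunction, so that $P^2u=qu$ with
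$q=Q_E+\eta$. Then $\|Pu\|=O(1)$. By Agmon's estimate \cite{ds}, $u$ and $Pu$ are
exponentially small where $V\ge\bar E+1$. For OL, multiplication of the equation
by $u'$ gives also $|Pu(0)|^2=-\int q'u^2\drm R=O(1)$. For a smooth compactly
supported $A$, and for nonreal $w$ in a bounded set, define $B_0=A/(q-w)$ and
$B_1=2iB_0'/(q-w)$. Differentiation yields
\begin{align*}
(P^2-w)(B_0u+\hbar B_1Pu)
={}&Au-\hbar^2(B_0''+iq'B_1+2iqB_1')\,u\\
&-\hbar^3B_1''Pu.
\end{align*}
For OL we restore the boundary condition by subtracting the homogeneous solution
$\hbar B_1(0)Pu(0)e^{i\sqrt wR/\hbar}$, where $\mathrm{Im}\sqrt w>0$. Its norm is
$O(\hbar^{3/2}|\mathrm{Im}\,w|^{-4})$. In both cases
\[
(P^2-w)^{-1}Au=B_0u+\hbar B_1Pu+O(\hbar^\nu|\mathrm{Im}\,w|^{-6}).
\]

For smooth compactly supported $g$ we use the Helffer--Sj\"ostrand formula
\cite{ds}, $g(P^2)=\pi^{-1}\int\bar\partial\tilde g(w)(P^2-w)^{-1}\drm^2w$. Here
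$\tilde g$ is a compactly supported extension of $g$ such that
$\bar\partial\tilde g$ vanishes to infinite order on the real axis. It gives
\be
g(P^2)Au=g(q)Au-i\hbar\,[2g'(q)A'+g''(q)q'A]\,Pu+O(\hbar^\nu).    \label{fc}
\ee
Choose $A=G'(q)^{-1/2}$ where $V\le\bar E+1$, and take a cutoff $g_0$ equal to 1
near the values of $q$ on the support of $A$. Put $\Psi=g_0(P^2)Au$. Formula
(\ref{fc}) with $g=g_0$ gives $\Psi=Au+O(\hbar^\nu)$, and the decay of the kernel
gives $V\Psi=VAu+O(\hbar^\nu)$ as before. For $g=Gg_0$ the square bracket
vanishes where $V\le\bar E+1$, so $T(P)\Psi=(E-V)Au+O(\hbar^\nu)$. This proves
(\ref{red}).

So far we can show only that levels exist near given energies. To count them, fix
$\hbar$ and introduce
\[
X=e^{-\beta T/2},\quad Y=e^{-\beta V/2},\quad \Gamma=XY^2X,\quad
Z=\Tr e^{-\beta H},\quad Z_0=\Tr\Gamma.
\]
The Golden--Thompson inequality \cite{sim} states that $Z\le Z_0$. For the
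opposite direction we evaluate $Z$ in an eigenbasis of $\Gamma$. Jensen's
inequality and the bound $e^{-y}\ge r-r\ln r-ry$, valid for $r>0$, give the Gibbs
variational estimate
\[
Z\ge Z_0-\Tr\Gamma\ln\Gamma-\beta\Tr H\Gamma.
\]
The Araki--Lieb--Thirring inequality \cite{ara} states that
$\Tr\Gamma^r\le\Tr X^rY^{2r}X^r=Z_0(r\beta)$ for $r\ge1$. It is an equality at
$r=1$, so we may compare the right derivatives there (for related logarithmic
inequalities see \cite{hp}):
\[
\Tr\Gamma\ln\Gamma\le\beta Z_0'(\beta)=-\beta\Tr T\Gamma-\beta\Tr X^2VY^2.
\]
The kinetic terms cancel, and $Z_0-Z\le\beta(\Tr V\Gamma-\Tr X^2VY^2)$. Writing
this in terms of the kernel of $X$ and symmetrizing, we obtain
\be
\begin{split}
0\le Z_0-Z\le\frac\beta2\iint&|X(R,R')|^2\,[V(R)-V(R')]\\
&\times\big[e^{-\beta V(R')}-e^{-\beta V(R)}\big]\,\drm R\,\drm R'.
\end{split}                                                      \label{two}
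\ee

Let $K_\beta(R-R')$ be the kernel of $e^{-\beta T}$ on the whole line. By
(\ref{T}), for $j\ge1$ the $j$th derivative of $e^{-\beta T(p)}$ is at most
$C_j\sum_{i=1}^j[\beta(1+T)]^ie^{-\beta T}$ in modulus. Also
$\drm p\asymp\drm T/T$ for $p\ge1$. These derivatives thus have integrals which
stay bounded as $\beta\to0$, and
\be
|K_\beta(\xi)|\le C_j|\xi|^{-j}\quad(j\ge1),\qquad
|K_\beta(\xi)|\le C\ln(1/\beta).                                 \label{ker}
\ee
For OL the kernel is $K_\beta(R-R')-K_\beta(R+R')$, so the right side of
(\ref{two}) does not exceed the same expression on the whole line with $V(|R|)$.
We now use $(a-b)(e^{-b}-e^{-a})\le(a-b)^2(e^{-a}+e^{-b})$ and (\ref{V}). In both
cases the right side of (\ref{two}) is at most
\[
C\beta^2\int\xi^2(1+|\xi|)^{2\gamma-2}|K_{\beta/2}(\xi)|^2\drm\xi
\int(1+|R|)^{2\gamma-2}e^{-\beta V}\drm R=O(\beta^{1/\gamma}).
\]

For AL, $Z_0$ equals the classical partition function. For OL one must subtract
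$\int_0^\infty K_\beta(2R)e^{-\beta V}\drm R$. This tends to $\frac14$, because
$\int_0^\infty K_\beta(2R)\drm R=\frac14$, while the factor $e^{-\beta V}$
changes the integral by $O(\beta\ln(1/\beta))$ in view of (\ref{ker}). Hence
\be
Z=\beta\int_0^\infty e^{-\beta E}I(E)\,\drm E+\tfrac12-\alpha_\infty+o(1),
\qquad\beta\to0.                                                 \label{Z}
\ee

This yields the following counting principle. {\it If $H$ has eigenvalues
$E'_{n_1}<E'_{n_1+1}<\dots$ with $I(E'_n)=n+\alpha_\infty+o(1)$, then it has
exactly $n_1$ further eigenvalues, counted with multiplicity.} Indeed, the
counting function $\mathcal N$ of this sequence equals $n-n_1+1$ on
$[E'_n,E'_{n+1})$. By (\ref{per}), this interval has length $o(E'_n)$, and $I'$
is constant on it up to a factor $1+o(1)$. So the bounded function $\mathcal N-I$
has the mean value $\frac12-\alpha_\infty-n_1+o(1)$ on the interval. Its
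Ces\`aro means, and therefore its Abel means, tend to
$\frac12-\alpha_\infty-n_1$. Together with (\ref{Z}) this gives
$Z-\sum_ne^{-\beta E'_n}\to n_1$. By monotone convergence, the same limit is the
number of remaining eigenvalues.

We can now treat the two kinds of lenses. The errors will be expressed through
\[
\rho(E)=\frac{\ln(2+E)}{(1+E)^{1/\gamma}}.
\]
We fix $\bar E$ so large that (\ref{high}) and (\ref{per}) hold for
$E\ge\bar E/2$ and all $\hbar\le1$. The high and bounded ranges then overlap.

(i) {\it Anomalous lenses}.
Let $E$ solve $I(E)=n+\frac12$. In the high range, (\ref{high}) and (\ref{per})
give an eigenvalue $E'_n$ with
$|I(E'_n)-n-\frac12|\le Ch\Lambda\le C\hbar\rho(E)$.

In the bounded range $Q_E$ increases with $E$ and has two simple zeros $R_-<R_+$,
which merge as $E\to0$. The quotient $Q_E/[(R-R_-)(R_+-R)]$ is positive, and it
is continuous with all its $R$-derivatives down to $E=0$. Define the Liouville
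transformation $y(R)$ by
\[
(y_0^2-y^2)\,y'^2=Q_E,\qquad y(R_\pm)=\pm y_0.
\]
Under these conditions Olver \cite{olv2} showed that $y'>0$ and the Schwarzian
derivative $\{y,R\}$ are continuous in $(E,R)$, including $E=0$. Integration
between the turning points gives $y_0^2=2\hbar I(E)=(2n+1)\hbar$. With $H_n$ the
Hermite polynomial, we then have
\be
u=y'^{-1/2}H_n(y/\sqrt\hbar)\,e^{-y^2/2\hbar},\qquad
(P^2-Q_E)u=\tfrac12\hbar^2\{y,R\}\,u.                            \label{web}
\ee
Cutting $u$ off at a fixed distance beyond the turning points causes an
exponentially small error. So $P^2-Q_E$ has an eigenvalue $O(\hbar^2)$, and
(\ref{red}) again gives an eigenvalue $E'_n$ of $H$ with
$|I(E'_n)-n-\frac12|\le C\hbar\rho(E)$.

For small $\hbar$ these errors are less than $\frac12$, so $E'_0<E'_1<\dots$. The
counting principle with $n_1=0$ shows that there are no other levels. For an
arbitrary fixed $\hbar$ we use only (\ref{high}), which supplies $E'_n$ for $n$
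beyond some $n_1$. The counting principle then gives $E_n=E'_n$ for all large
$n$. We have thus obtained the first result.

{\it There are constants $\hbar_0>0$ and $C$, depending only on $T$ and $V$, such
that for $\hbar\le\hbar_0$ all levels of an anomalous lens are simple and
\be
\left|I(E_n)-n-\tfrac12\right|\le C\hbar\,\rho(E_n),
\qquad n=0,1,2,\dots                                             \label{AL}
\ee
For any other fixed $\hbar$ the same estimate holds with $C$ depending on
$\hbar$, and all but finitely many levels are simple.}

At fixed $\hbar$, (\ref{per}) gives $I\asymp E^{1/\gamma}\ln E$. Hence
$E_n\asymp(n/\ln n)^\gamma$, and the error in (\ref{AL}) is $O(n^{-1}\ln^2n)$.
This part of the proof did not use the assumption of a single well. It therefore
applies to $2\cosh P+V$ for every smooth $V$ satisfying (\ref{V}). For this class
it sharpens the leading-order laws of \cite{lst,qiu}: the number of levels below
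$E$ is $I(E)+O(1)$, and each high level is located to a vanishing fraction of the
spacing.

For the parabolic potential the rule can be made explicit. From (\ref{ham}),
$T=P^2/2m+\mu_4P^4/(24\mu m^3)+O(P^6)$, where $\mu_4=c_1^{-4}+c_2^{-4}$. The mean
of $P^4$ over a harmonic orbit is $\frac32m^2E^2$. For small $(n+1)\hbar$ we find
\be
E_n=\hbar\omega\left(n+\tfrac12\right)
+\frac{\mu_4\hbar^2\omega^2}{16\mu m}\left(n+\tfrac12\right)^2
+O(\hbar^2+\hbar^3n^3).                                          \label{low}
\ee
So the first formula in (\ref{old}) is correct for the lowest levels, but it is
off by a whole spacing when $n$ reaches the order $\hbar^{-1/2}$.

At the other end of the spectrum we use $P=\ell\ln(2T/\ell c_*)+O(1/T)$ and
$\int_{-1}^1\ln(1-x^2)\drm x=4\ln2-4$. They give
\[
2\pi\hbar I=8\ell r\ln\frac r{r_*}+O\Big(\frac{\ln E}{\sqrt E}\Big),\qquad
r=\sqrt{\frac{2E}{m\omega^2}},\qquad
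r_*=\frac e{2\omega}\sqrt{\frac{\ell c_*}m}.
\]
Solving (\ref{AL}) by means of the Lambert function $W$, we obtain at fixed
$\hbar$
\be
E_n=\frac{e^2\ell c_*}8\left[\frac{b_n}{W(b_n)}\right]^2+O(1),\qquad
b_n=\frac{\pi\hbar(2n+1)}{8\ell r_*}.                            \label{lam}
\ee

(ii) {\it Ordinary lenses}.
The shell reaches $R=0$ when its energy exceeds the collapse threshold
$E_c=V(0)$. We take $\bar E>4E_c$ and introduce the variable
\[
z=\frac{E-E_c}\Delta,\qquad
\Delta=\left(\frac{\hbar^2V'(0)^2}{2m}\right)^{1/3}.
\]
Write the Airy functions as $\Ai(-z)=M\sin\theta$ and $\Bi(-z)=M\cos\theta$, with
$M>0$, $\theta$ continuous and $\theta(-\infty)=0$. Define
\be
\alpha(z)=\frac12+\frac1\pi\Big[\theta(z)-\frac23z_+^{3/2}\Big],\qquad
z_+=\max(z,0).                                                   \label{alpha}
\ee
The Airy asymptotics \cite{olv} and the identity $\theta'=1/(\pi M^2)$ show that
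$|\alpha'|\le C(1+|z|)^{-5/2}$. They also show that $\alpha\to\frac12$
exponentially as $z\to-\infty$, and that $\alpha=\frac34+O(z^{-3/2})$ as
$z\to+\infty$. At the threshold $\alpha(0)=\frac23$. A crossover of this kind is
familiar from the Schr\"odinger oscillator near a hard wall \cite{wall}.

Put $J(E)=I(E)-\alpha(z)$. Since $\Delta^{-1}=O(\hbar^{-2/3})$, for small $\hbar$
we have $J'\asymp I'$ at all energies, and $-1<J(0)<0$. Thus $J(E)=n$ has exactly
one solution for each $n\ge0$. We show that there is an eigenvalue $E'_n$ with
$|J(E'_n)-n|\le C\hbar^{1/2}\rho(E)$, distinguishing three ranges of $E$.

In the high range $\alpha=\frac34+O(\hbar E^{-3/2})$. The claim follows from
(\ref{high}) and (\ref{per}), because
$\Lambda(h+\kappa h^{1/2})\le C\hbar^{1/2}\rho(E)$. For $E\le E_c/2$ the offset
$\alpha$ is exponentially close to $\frac12$, and the function (\ref{web}) can be
cut off inside $R>0$. The claim then follows from (\ref{red}).

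For $E_c/2\le E\le\bar E$ we continue $V$ smoothly to $R<0$ as a single well, for
use in this step only. The turning points $R_\pm$ are simple and uniformly
separated. Near each of them the solutions of $P^2u=Q_Eu$ and their derivatives
have uniform Airy approximations, with errors $O(\hbar)$ relative to the
corresponding moduli (\cite{olv}, Chap.~11). Take the solution which decays at
$+\infty$ and match the two approximations at $R_0$. Up to a positive factor, its
value at the origin is
\[
\sin\Big(\frac1\hbar\int_{R_-}^{R_+}\sqrt{Q_E}\,\drm R
+\frac\pi2-\theta(\hat z)\Big)+O(\hbar),
\]
where $\hat z$ has the sign of $E-E_c$ and
$\frac23|\hat z|^{3/2}=\hbar^{-1}\big|\int_{R_-}^0|Q_E|^{1/2}\drm R\big|$. By
(\ref{I}) and (\ref{alpha}), the argument of the sine is
$\pi[I-\alpha(\hat z)+1]$.

The ratio $\hat z/z$ lies between two positive constants. Linearization of $Q_E$
near the threshold shows that it equals $1+O(E-E_c)=1+O(\hbar^{2/3}z)$. The bound
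on $\alpha'$ then gives $\alpha(\hat z)-\alpha(z)=O(\hbar^{2/3})$. Consequently
$u(0)$ is proportional to $\sin\pi J+O(\hbar^{2/3})$, and it vanishes at an
energy where $J=n+O(\hbar^{2/3})$. At that energy (\ref{red}) applies with
$\eta=0$, and the claim follows.

The counting principle, used exactly as in case (i), gives the second result.

{\it There are constants $\hbar_0>0$ and $C$, depending only on $T$ and $V$, such
that for $\hbar\le\hbar_0$ all levels of an ordinary lens are simple and
\be
\left|I(E_n)-n-\alpha\Big(\frac{E_n-E_c}\Delta\Big)\right|
\le C\hbar^{1/2}\rho(E_n),\qquad n=0,1,2,\dots                   \label{OL}
\ee
For any other fixed $\hbar$ the same estimate holds with $C$ depending on
$\hbar$, and all but finitely many levels are simple.}

The rules (\ref{AL}) and (\ref{OL}) are compared in Table~\ref{tab1}. For fixed
$n$ and $\hbar\to0$, the second gives
$E_n=\hbar\omega(n+\frac12)+O(\hbar^{3/2})$. The OL formula in (\ref{old})
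therefore misses every second level, including the ground state. The reason is
that the change of variable in \cite{zlo} places the node of the wave function at
$R=R_0$ rather than at $R=0$. The combination $4n+3$ found there does survive,
but above the collapse threshold and for the action: there $4I(E_n)-(4n+3)\to0$.
Thus the offset distinguishes the two topologies only at energies near or above
the threshold.

To summarize, we have derived quantization rules for acoustic lenses from the
exact junction equation. They account for every bound state, at arbitrary sound
speeds and for all single-well matter laws of the class (\ref{V}). The rules are
asymptotic: we have not computed the constants, and we do not claim that the
logarithm in $\rho$ or the exponent $\frac12$ in (\ref{OL}) is optimal. They are
statements about the model (\ref{eom}). Sound emission and nonspherical
deformations, which would matter for a fast interface in real helium, lie outside
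that model.

\begin{thebibliography}{99}

\bibitem{unr}
W. G. Unruh, Phys. Rev. Lett. {\bf 46}, 1351 (1981).

\bibitem{vol}
G. E. Volovik, {\it The Universe in a Helium Droplet} (Clarendon, Oxford, 2003).

\bibitem{zlo}
K. G. Zloshchastiev, Acta Phys. Polon. B {\bf 30}, 897 (1999), gr-qc/9802060.

\bibitem{isr}
W. Israel, Nuovo Cimento B {\bf 44}, 1 (1966).

\bibitem{ac}
K. Jusufi and A. \"Ovg\"un, arXiv:1612.03749;
A. \"Ovg\"un and I. G. Salako, arXiv:1702.06823;
M. G. Richarte {\it et al.}, arXiv:1710.05886.

\bibitem{shell}
V. A. Berezin, N. G. Kozimirov, V. A. Kuzmin, and I. I. Tkachev,
Phys. Lett. B {\bf 212}, 415 (1988);
M. Visser, Phys. Rev. D {\bf 43}, 402 (1991).

\bibitem{haj}
P. H\'aj\'{\i}\v{c}ek, Commun. Math. Phys. {\bf 150}, 545 (1992).

\bibitem{gm}
A. Grassi and M. Mari\~no, SIGMA {\bf 15}, 025 (2019).

\bibitem{fgp}
M. Fran\c{c}ois, A. Grassi, and T. Pedroni, arXiv:2511.10636;
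see also J. Baerman, A. Grassi, and G. Ravazzini, arXiv:2605.20338.

\bibitem{lst}
A. Laptev, L. Schimmer, and L. A. Takhtajan,
Geom. Funct. Anal. {\bf 26}, 288 (2016); J. Math. Phys. {\bf 60}, 103505 (2019).

\bibitem{qiu}
Y. Qiu, arXiv:2305.06281.

\bibitem{hr}
B. Helffer and D. Robert, Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 41}, 291
(1984).

\bibitem{cdv}
Y. Colin de Verdi\`ere, Ann. Henri Poincar\'e {\bf 6}, 925 (2005), where trace
formulas are also used to fix the terms of the rule;
S. V\~u Ng\d{o}c, arXiv:2603.25601.

\bibitem{mf}
V. P. Maslov and M. V. Fedoriuk, {\it Semi-Classical Approximation in Quantum
Mechanics} (Reidel, Dordrecht, 1981).

\bibitem{ds}
M. Dimassi and J. Sj\"ostrand, {\it Spectral Asymptotics in the Semi-Classical
Limit} (Cambridge University Press, Cambridge, 1999), Chaps.~6 and 8.

\bibitem{sim}
B. Simon, {\it Trace Ideals and Their Applications}, 2nd ed.
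(AMS, Providence, 2005), Chap.~8.

\bibitem{ara}
H. Araki, Lett. Math. Phys. {\bf 19}, 167 (1990).

\bibitem{hp}
F. Hiai and D. Petz, Linear Algebra Appl. {\bf 181}, 153 (1993).

\bibitem{olv2}
F. W. J. Olver, Phil. Trans. R. Soc. London A {\bf 278}, 137 (1975).

\bibitem{olv}
F. W. J. Olver, {\it Asymptotics and Special Functions}
(Academic, New York, 1974).

\bibitem{wall}
P. Dean, Proc. Cambridge Philos. Soc. {\bf 62}, 277 (1966);
Y. Avishai and G. Montambaux, Eur. Phys. J. B {\bf 66}, 41 (2008).

\end{thebibliography}

\begin{table}[h]
\caption{The offset in the rule $I(E_n)\simeq n+\alpha$ for anomalous (AL) and
ordinary (OL) lenses. For OL the error refers to the full function
(\ref{alpha}), of which three limiting values are shown.}
\label{tab1}
\begin{center}
\begin{tabular}{cccc}
\hline
Lens & Energy & $\alpha$ & Error\\
\hline
AL & any & $1/2$ & $O(\hbar\rho)$\\
OL & $E_c-E\gg\Delta$ & $1/2$ & $O(\hbar^{1/2}\rho)$\\
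OL & $|E-E_c|\ll\Delta$ & $2/3$ & $O(\hbar^{1/2}\rho)$\\
OL & $E-E_c\gg\Delta$ & $3/4$ & $O(\hbar^{1/2}\rho)$\\
\hline
\end{tabular}
\end{center}
\end{table}

\end{document}
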